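# Lower bounds on the attenuation of shear sound waves near the isostatic point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the attenuation of long-wavelength shear waves in three-dimensional random spring networks, without mean field or weak-disorder approximations. We prove that the Rayleigh prefactor is bounded below by the squared sensitivity of the sound speed to the bond probabilities, divided by their Fisher information. Writing the attenuation coefficient as $\alpha\sim(\omega/v_t)^4\Delta z^{-a}$, where $\Delta z$ is the excess coordination, we apply this bound to two ensembles. In the first, networks are weighted by the determinant of their dynamical matrix. Its mean moduli are exactly computable and reproduce the jamming laws $G\sim\Delta z$ and $B\sim1$. Here $a\ge1$ with an explicit amplitude, so that $\alpha\gtrsim\omega^4\Delta z^{-3}$. In the second, bonds are diluted independently. There no exponent $a<2$ is possible, and effective medium theory, which gives $a=1$ for this model, underestimates the attenuation by an unbounded factor.

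## I. Introduction

A sound wave in a disordered solid loses coherence even when nothing absorbs it. At low frequency $\omega$ the loss follows Rayleigh's $\omega^4$ law, and the information about the material resides in the prefactor. Jammed solids offer a sharp test of our ability to compute it. Their shear modulus $G$ vanishes linearly with the excess coordination $\Delta z\sim(\phi-\phi_c)^{1/2}$, while their bulk modulus $B$ stays finite [1]. The attenuation coefficient of shear waves of speed $v_t$ is expected to scale as

$$\alpha\sim(\omega/v_t)^4\,\Delta z^{-a}.\tag{1}$$

The exponent is unsettled. Vitelli [2] obtained $a=3$, or $\alpha\sim\omega^4(\phi-\phi_c)^{-5/2}$, by assuming that the scatterers have size $\ell^*\sim1/\Delta z$. Effective medium theory, applied to a randomly diluted lattice, gives $a=1$ [3,4]. Simulations relate the prefactor to the sample-to-sample variance of $G$ [5], whose relative value grows as $1/\Delta z$ in packings [6]. This also points to $a=1$. The collapse of the three-dimensional attenuation data in Ref. [7], however, corresponds to $a=3/2$ [6]. These values come from scaling assumptions, uncontrolled approximations or fits. We know of no proved bound on $a$.

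In this article we prove such bounds. The idea goes back to Harris [8] and to Chayes, Chayes, Fisher and Spencer [9]: a quantity that responds strongly to a parameter of the disorder must fluctuate strongly. We turn it into an inequality for the width of a phonon line, valid on the time scale $\omega^{-4}$ of the attenuation itself. It gives $a\ge1$ in an ensemble with exactly solvable jamming elasticity. It also raises the exponent from $1$ to at least $2$ in the model on which the effective medium calculation was performed.

Our results are lower bounds, and they concern unstressed spring networks in which missing bonds keep an arbitrarily small stiffness. We do not determine $a$ for the contact networks of energy-minimized packings.

## II. Elasticity of random spring networks

### A. Moduli

We start from a periodic *parent* network of unit masses, with number density $n_0$ and coordination $z_0$. Its unit cell is arbitrary and may be a large amorphous network. We assume that the parent is rigid: its elastic tensor is positive definite, and the only Bloch waves that stretch no bond are uniform translations. A sample has $L^3$ cells, $N$ nodes and periodic boundaries.

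A bond $b$ from $x$ to $y$ has midpoint $x_b$, vector $d_b=y-x$ and direction $n_b$. It is either strong, $k_b=1$, or weak, $k_b=\kappa\in(0,1)$. Weak springs stand for missing bonds, as in Ref. [10], and $\kappa\to0$ is always the last limit taken. With $(\nabla u)_b=n_b\cdot(u_y-u_x)$, the dynamical matrix is $M=\nabla^Tk\nabla$.

A strain $\varepsilon$ produces affine extensions $a_b=n_b\cdot\varepsilon d_b$. They relax to $E(\varepsilon)=a+\nabla\varphi$, where $\varphi$ has zero mean and $\nabla^TkE=0$. The moduli per unit mass are

$$\varepsilon':\mathbb C_L:\varepsilon=\frac1N\sum_bk_bE_b(\varepsilon')E_b(\varepsilon).\tag{2}$$

A superscript $+$ or $-$ will mean that $k_b$ has been reset to $1$ or $\kappa$. Since $kE$ is orthogonal to every $\nabla\varphi$,

$$N\,\varepsilon':(\mathbb C_L^+-\mathbb C_L^-):\varepsilon=(1-\kappa)E_b^+(\varepsilon')E_b^-(\varepsilon).\tag{3}$$

The Sherman–Morrison formula gives $E_b^+=E_b^-/[1+(1-\kappa)r]$, where $r=[\nabla(M^-)^{-1}\nabla^T]_{bb}$ lies in $[0,1/\kappa]$. The ratio of $E_b^+$ to $E_b^-$ therefore lies between $\kappa$ and $1$.

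### B. Two ensembles

Let $P_b$ be the law that makes $b$ strong with probability $p_b\in(0,1)$, where $p_b$ is periodic. Denote its mean by $\bar k_b$ and its variance by $\sigma_b^2$.

The *independent* ensemble is $\prod_bP_b$ with $p_b=p$. The *determinantal* ensemble penalizes soft modes:

$$P(k)\propto\det M(k)\,\prod_bP_b(k_b).\tag{4}$$

The determinant is taken on the $3N-3$ displacements orthogonal to translations. By the Cauchy–Binet formula, Eq. (4) is the marginal of

$$P(T,k)\propto(\det\nabla_T)^2\prod_{b\in T}k_b\prod_bP_b(k_b),\tag{5}$$

where $T$ runs over sets of $3N-3$ bonds.

Thus $T$ is an isostatic network, drawn with weight $(\det\nabla_T)^2\prod_{b\in T}\bar k_b$. This is a determinantal process [11]: the probability that $T$ contains a set $A$ is $\det K_A$, where $K$ is the orthogonal projector onto the range of $\bar k^{1/2}\nabla$. Given $T$, the bonds are independent. They are strong with probability $p_b$ outside $T$, and with probability $p_b/\bar k_b$ inside it. For the independent ensemble we set $T=\emptyset$.

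At $\kappa=0$ a determinantal sample is an isostatic network plus independent extra bonds, so it is always rigid. Each extra bond adds one state of self-stress. We define $\Delta z$ as the mean excess coordination in this limit:

$$\Delta z=\frac2N\sum_bp_b(1-K_{bb}).\tag{6}$$

The mean moduli of this ensemble can be found exactly. Append the column $a(\varepsilon)$ to $\nabla$, and let $\tilde M$ be the corresponding enlarged dynamical matrix. Taking a Schur complement gives $\det\tilde M=N(\varepsilon:\mathbb C_L:\varepsilon)\det M$. Both determinants are affine in each $k_b$, so their averages under $\prod_bP_b$ are their values at $k=\bar k$. Hence

$$\langle\mathbb C_L\rangle=\mathbb C_L(\bar k).\tag{7}$$

The mean moduli are those of the periodic crystal with stiffnesses $\bar k_b$. The algebra behind Eqs. (5) and (7) is known from volume sampling in linear regression [12,13].

### C. Sensitivity and information

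Define $y_b=\beta_b(k_b-\langle k_b|T\rangle)$ and $V_b=\mathrm{Var}(k_b|T)$. We take $\beta_b=(1-\kappa)/\sigma_b^2$ in the independent ensemble and $\beta_b=\bar k_b/\sigma_b^2$ in the determinantal one. Conditional independence implies that the $y_b$ are centered and uncorrelated. It also implies that, for any function $F(k)$,

$$\langle y_bF\rangle=\frac{\beta_b}{1-\kappa}\langle V_b(F^+-F^-)\rangle.\tag{8}$$

We introduce the Fisher information per node and the sensitivity of the moduli,

$$I_L=\frac1N\sum_b\beta_b^2\langle V_b\rangle,\qquad\mathbb S_L=\Big\langle\mathbb C_L\sum_by_b\Big\rangle.\tag{9}$$

By Eqs. (3) and (8),

$$\varepsilon':\mathbb S_L:\varepsilon=\frac1N\sum_b\beta_b\langle V_bE_b^+(\varepsilon')E_b^-(\varepsilon)\rangle.\tag{10}$$

Since $E_b^+E_b^-\ge\kappa E_b^2$, the tensor $\mathbb S_L$ is positive definite, uniformly in $L$.

In the independent ensemble $\sum_by_b=\partial_p\ln P$, so

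$$\mathbb S_L=\partial_p\langle\mathbb C_L\rangle,\qquad I_L=\frac{z_0}{2p(1-p)}.\tag{11}$$

In the determinantal ensemble $y_b=\beta_b(k_b-\bar k_b)-1_{b\in T}$. The sum $\sum_by_b$ is then the derivative of $\ln P(T,k)$ under the change of the $p_b$ that multiplies every $\bar k_b$ by $1+t$. By Eq. (7), this change multiplies the mean moduli by $1+t$. Also, $V_b$ equals $\sigma_b^2$ outside $T$ and $\kappa\sigma_b^2/\bar k_b^2$ inside it. Therefore

$$\mathbb S_L=\langle\mathbb C_L\rangle,\qquad I_L=\frac1N\sum_b\frac{\bar k_b^2(1-K_{bb})+\kappa K_{bb}}{\sigma_b^2}.\tag{12}$$

We show in Sec. III B that $\langle\mathbb C_L\rangle$, $\mathbb S_L$ and $I_L$ converge as $L\to\infty$. We call their limits $\mathbb C$, $\mathbb S$ and $I$.

## III. A bound on the attenuation coefficient

### A. Definitions and result

Let $v_j(\hat q)$ and $\hat e_j(\hat q)$, $j=1,2$, be the speeds and polarizations of the two slowest acoustic branches of $\mathbb C$, chosen piecewise continuous in $\hat q$. To each label $\mu=(q,j)$ we attach:

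- the plane wave $\psi_\mu=N^{-1/2}e^{iq\cdot x}\hat e_j$;
- the strain $\varepsilon_\mu$, which is the symmetric part of $q\otimes\hat e_j$;
- the squared frequency $\bar\lambda_\mu=\varepsilon_\mu:\mathbb C:\varepsilon_\mu=v_j^2q^2$.

Let $v_t^{-3}$ be the average of $v_j^{-3}$ over $\hat q$ and $j$. The Debye density of shear waves per node is then $g(\omega)=\omega^2/(\pi^2n_0v_t^3)$.

Let $\nu_\mu$ be the averaged spectral measure of $M$ in the state $\psi_\mu$. This is the normalized dynamic structure factor, as a function of the squared frequency $\lambda$. At resolution $\eta$, the weight missing from its peak is

$$\delta_\mu=\min_{\lambda_0}\int\frac{(\lambda-\lambda_0)^2}{(\lambda-\lambda_0)^2+\eta^2}\,d\nu_\mu(\lambda).\tag{13}$$

We call the minimizer $\lambda_\mu$.

A wave whose energy decays at rate $\Gamma$ has a Lorentzian line with $\delta_\mu=\omega\Gamma/(\omega\Gamma+\eta)$. Thus $\eta\delta_\mu/\omega$ measures $\Gamma$ when $\eta$ is a large multiple of the width. We use this as a definition, without assuming any line shape. Fix $\theta>0$, as small as desired, and let $\mathcal B$ consist of the $n$ waves with $\omega^2\le\bar\lambda_\mu\le(1+\theta)\omega^2$. With $\eta=m\omega^5$, put

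$$\Gamma=\frac{\eta}{\omega n}\sum_{\mu\in\mathcal B}\delta_\mu,\qquad\mathcal A=\liminf_{m\to\infty}\,\liminf_{\omega\to0}\,\liminf_{L\to\infty}\frac{\Gamma}{\omega^2g(\omega)}.\tag{14}$$

A broad background whose weight vanishes with $\omega$ does not contribute to $\mathcal A$. The attenuation coefficient $\alpha=\Gamma/v_t$ corresponding to this prefactor is

$$\alpha=\frac{\mathcal A}{\pi^2n_0}\Big(\frac\omega{v_t}\Big)^4.\tag{15}$$

Finally, let $s$ be the average of $(\varepsilon_\mu:\mathbb S:\varepsilon_\mu)/(\varepsilon_\mu:\mathbb C:\varepsilon_\mu)$ over $\hat q$ and $j$, with weight $v_j^{-3}$. Our main result is that, *in both ensembles, for every rigid parent, all $p_b\in(0,1)$ and every $\kappa\in(0,1)$,*

$$\boxed{\ \mathcal A\ \ge\ \frac{\pi}{12}\,\frac{s^2}{I}\ }\tag{16}$$

The rest of this section is the proof. We write $\|X\|^2=\langle\sum|X|^2\rangle$, with the sum over nodes or bonds. Constants may depend on the parent, $p_b$, $\kappa$ and $\theta$, but not on $L$, $\omega$ or $m$. The symbol $o(1)$ denotes a quantity that vanishes in the ordered limit of Eq. (14), uniformly over the waves involved.

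### B. Locality of the static response

Call a bond field $X$ *local* if $X_b$ is a fixed, translation-covariant function of the stiffnesses within a fixed distance of $b$. Local fields have two properties.

First, their averages converge as $L\to\infty$. This is because the entries of $K$ are Riemann sums of a bounded symbol that is continuous away from $q=0$.

Second, their structure factors are bounded uniformly in $L$. For distant bonds, conditional independence reduces $\mathrm{Cov}(X_b,X_{b'})$ to a finite combination of terms $\det K_{A\cup A'}-\det K_A\det K_{A'}$, with $A$ near $b$ and $A'$ near $b'$. Every monomial in such a difference contains two entries linking $A$ to $A'$. Since $\sum_{b'}K_{bb'}^2\le1$, the covariances are summable. In the independent ensemble both properties are immediate.

Call $X$ *quasilocal* if $\limsup_L\|X-X'\|^2/N$ can be made arbitrarily small with $X'$ local. Let $\Pi$ be the orthogonal projector onto the range of $\nabla$.

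If $X$ is local, then $\Pi X$ is quasilocal. Indeed, $\Pi\langle X\rangle$ is periodic and converges. On the fluctuating part, replace the symbol $\Pi(q)$ by a trigonometric polynomial close to it in mean square. The result is local, and the error is small because the structure factor is bounded. Since $\Pi$ is a contraction, it preserves quasilocality.

Force balance gives $\Pi E=\Pi(1-k)E$, and $(1-\Pi)E=(1-\Pi)a$. Hence

$$E=\sum_{l\ge0}[\Pi(1-k)]^l(1-\Pi)a.\tag{17}$$

The series converges at the rate $(1-\kappa)^l$, uniformly in $L$, so $E$ is quasilocal.

Given $T$, each value of $k_b$ has probability bounded below. For every bond field, therefore,

$$\Big\langle\sum_b|X_b^\pm|^2\Big\rangle\le C\|X\|^2.\tag{18}$$

Local approximation in Eqs. (2) and (10) now shows that $\langle\mathbb C_L\rangle$ and $\mathbb S_L$ converge. The convergence of $I_L$ follows from that of $K_{bb}$.

Let $E^<$ be the part of $E$ carried by wave vectors $0<|q'|<\rho$. For a local field, this part has squared norm $O(\rho^3N)$. By approximation,

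$$\lim_{\rho\to0}\limsup_{L\to\infty}\|E^<\|^2/N=0.\tag{19}$$

### C. Structure of a weakly damped wave

For $\mu\in\mathcal B$, define the modulated static extensions

$$(\mathcal E_\mu)_b=iN^{-1/2}e^{iq\cdot x_b}E_b(\varepsilon_\mu),$$

whose norm is $O(\omega)$. We claim that for any random displacement field $u$,

$$\|u-\psi_\mu\|=o(1)\ \text{ and }\ \|Mu\|=O(\omega^2)\quad\Longrightarrow\quad\|\nabla u-\mathcal E_\mu\|=o(\omega).\tag{20}$$

The argument is a version of the oscillating test function method of homogenization theory [14].

Force balance cancels the leading term of $\nabla^Tk\mathcal E_\mu$ at each node $x$. What remains carries a factor $e^{iq\cdot x_b}-e^{iq\cdot x}=O(\omega)$, so $\|\nabla^Tk\mathcal E_\mu\|=O(\omega^2)$.

Next, remove the components $0<|q'|<\rho$ from $\varphi(\varepsilon_\mu)$, and call the remainder $\varphi^>$. Rigidity of the parent gives $\|\varphi^>\|\le C_\rho\,\omega N^{1/2}$. The field

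$$w=N^{-1/2}e^{iq\cdot x}(\hat e_j+i\varphi^>)$$

then satisfies

$$\|w-\psi_\mu\|\le C_\rho\omega,\qquad\|\nabla w-\mathcal E_\mu\|\le C_\rho\omega^2+N^{-1/2}\|E^<(\varepsilon_\mu)\|.$$

Letting $\rho\to0$ slowly with $\omega$ and using Eq. (19), these bounds become $o(1)$ and $o(\omega)$ respectively.

For $X=\nabla u-\mathcal E_\mu$ we now have

$$\kappa\|X\|^2\le\langle(X,kX)\rangle=\langle(u-w,\,Mu-\nabla^Tk\mathcal E_\mu)\rangle+\langle(\nabla w-\mathcal E_\mu,\,kX)\rangle.$$

The right side is at most $o(\omega^2)+o(\omega)\|X\|$, which proves Eq. (20).

In proving Eq. (16) we may assume that $\Gamma\le C\omega^4$, since otherwise the bound already holds. The mean of $\delta_\mu$ over $\mathcal B$ is then $O(1/m)$. Call $\mu$ *sharp* if $\delta_\mu\le m^{-1/2}$. By Markov's inequality, all but a fraction $o(1)$ of the waves in $\mathcal B$ are sharp.

For a sharp wave, most of $\nu_\mu$ lies within $\eta$ of $\lambda_\mu$. The measure $\nu_\mu$ is supported on $\lambda\ge0$ and has mean $O(\omega^2)$, so $\lambda_\mu=O(\omega^2)$. Set

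$$\zeta=\lambda_\mu+i\eta,\qquad R(\zeta)=(M-\zeta)^{-1},\qquad u_\mu=(\lambda_\mu-\zeta)R(\zeta)\psi_\mu.$$

The spectral theorem gives

$$\|u_\mu-\psi_\mu\|^2=\delta_\mu.\tag{21}$$

Also $Mu_\mu=\zeta u_\mu-i\eta\psi_\mu$, so Eq. (20) applies to $u_\mu$. This last identity gives $\langle(u_\mu,Mu_\mu)\rangle=\lambda_\mu+o(\omega^2)$, whereas Eqs. (20) and (2) give $\bar\lambda_\mu+o(\omega^2)$ for the same quantity. Hence

$$\lambda_\mu=\bar\lambda_\mu+o(\omega^2).\tag{22}$$

### D. Scattering amplitude

Equation (21) and Bessel's inequality imply

$$\delta_\mu\ge\sum_{\mu'}\mathrm{Var}\,(\psi_{\mu'},u_\mu).\tag{23}$$

Fix $t_0$, and consider two sharp waves whose detuning $t=(\lambda_{\mu'}-\lambda_\mu)/\eta$ obeys $|t|\le t_0$. With the same $\zeta$ as above, let

$$u'=(\lambda_{\mu'}-\bar\zeta)R(\bar\zeta)\psi_{\mu'}.$$

Then

$$\|u'-\psi_{\mu'}\|^2=\int\frac{(\lambda-\lambda_{\mu'})^2}{(\lambda-\lambda_\mu)^2+\eta^2}\,d\nu_{\mu'}\le2(1+t^2)\,\delta_{\mu'},$$

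and $\|Mu'\|=O(\omega^2)$. Equation (20) therefore applies to $u'$ as well.

We test the amplitude $(\psi_{\mu'},u_\mu)$ against

$$Y=\sum_be^{i(q'-q)\cdot x_b}y_b,\qquad\langle Y\rangle=0,\qquad\langle|Y|^2\rangle=NI_L.$$

Resetting one bond changes the resolvent by $R^+-R^-=-(1-\kappa)R^+\nabla_b^T\nabla_bR^-$. Equation (8) thus gives the exact relation

$$(\lambda_{\mu'}-\zeta)\,\big\langle Y(\psi_{\mu'},u_\mu)\big\rangle=-\sum_be^{i(q'-q)\cdot x_b}\beta_b\Big\langle V_b\,\overline{(\nabla u')_b^+}\,(\nabla u_\mu)_b^-\Big\rangle.$$

By Eqs. (18) and (20), replacing $\nabla u'$ and $\nabla u_\mu$ by $\mathcal E_{\mu'}$ and $\mathcal E_\mu$ costs $o(\omega^2)$. The phases then cancel. By Eq. (10), the right side equals $-\Lambda_{\mu'\mu}+o(\omega^2)$, where

$$\Lambda_{\mu'\mu}=\varepsilon_{\mu'}:\mathbb S:\varepsilon_\mu.$$

The Cauchy–Schwarz inequality, used as in the Cramér–Rao bound, yields

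$$\mathrm{Var}\,(\psi_{\mu'},u_\mu)\ge\frac{\Lambda_{\mu'\mu}^2-o(\omega^4)}{NI\,\eta^2(1+t^2)}.\tag{24}$$

### E. Sum over final states

Equation (22) does not locate the lines to within $\eta$, so we cannot count resonant pairs directly. A positivity argument avoids the need to do so. The function

$$f(t)=\frac{\max(0,\,1-|t|/t_0)}{1+t^2}$$

is a product of positive definite functions, and is therefore positive definite. Its integral $f_0$ tends to $\pi$ as $t_0\to\infty$. Summing Eqs. (23) and (24) over pairs of sharp waves gives

$$\sum_{\mu\in\mathcal B}\delta_\mu\ge\frac1{NI\eta^2}\sum_{\mu,\mu'}f(t)\big[\Lambda_{\mu'\mu}^2-o(\omega^4)\big].\tag{25}$$

Write $\Lambda_{\mu'\mu}=\xi_{\mu'}\cdot\xi_\mu$, where $\xi_\mu=\mathbb S^{1/2}\varepsilon_\mu$ belongs to the six-dimensional space of strains. The kernel $\Lambda_{\mu'\mu}^2-\frac16\Lambda_{\mu\mu}\Lambda_{\mu'\mu'}$ is the Gram matrix of the traceless parts of $\xi_\mu\otimes\xi_\mu$. By the Schur product theorem, its sum against $f(t)$ is nonnegative.

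Since $\Lambda_{\mu\mu}\ge c\,\omega^2$ with $c>0$, the error term can then be absorbed. The double sum in Eq. (25) is at least

$$\frac{1-o(1)}6\sum_{\mu,\mu'}f(t)\Lambda_{\mu\mu}\Lambda_{\mu'\mu'}.$$

By Eq. (22), there is an interval $J$ of length $\theta\omega^2[1+o(1)]$ that contains every sharp $\lambda_\mu$ with a margin $t_0\eta$. Consider the positive bilinear form on measures with kernel $f((\lambda-\lambda')/\eta)$. Apply the Cauchy–Schwarz inequality to the measure with masses $\Lambda_{\mu\mu}$ at the points $\lambda_\mu$, and to Lebesgue measure on $J$. This gives

$$\sum_{\mu,\mu'}f(t)\Lambda_{\mu\mu}\Lambda_{\mu'\mu'}\ge\frac{\eta f_0}{|J|}\Big(\sum_\mu\Lambda_{\mu\mu}\Big)^2.$$

The number of waves in $\mathcal B$ with given $\hat q$ and $j$ is proportional to $v_j^{-3}$. Hence $\sum_\mu\Lambda_{\mu\mu}\ge[1-o(1)]\,ns\,\omega^2$. The Debye density per unit $\lambda$ is increasing, so $n/(N\theta\omega^2)\ge[1-o(1)]\,g/(2\omega)$. Inserting these estimates in Eq. (14),

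$$\Gamma\ge[1-o(1)]\,\frac{f_0s^2}{12I}\,\omega^2g(\omega).$$

Letting $t_0\to\infty$ completes the proof of Eq. (16).

## IV. Nearly isostatic networks

### A. Attenuation and modulus fluctuations

In the determinantal ensemble, Eq. (12) gives $s=1$. It also shows that the Fisher information counts states of self-stress. With $p_{\max}=\max_bp_b$, Eq. (6) implies

$$\lim_{\kappa\to0}I_L=\frac1N\sum_b\frac{p_b(1-K_{bb})}{1-p_b}\le\frac{\Delta z}{2(1-p_{\max})},$$

and the same holds for $I$. In the limit $\kappa\to0$, Eqs. (15) and (16) become

$$\boxed{\ \alpha\ \ge\ \frac{1-p_{\max}}{6\pi n_0\,\Delta z}\Big(\frac\omega{v_t}\Big)^4\ }\tag{26}$$

The bound has no adjustable parameter and holds for every rigid parent.

There is a static counterpart. Let $G=\varepsilon:\mathbb C_L:\varepsilon$ for any fixed shear strain. Applying the Cauchy–Schwarz inequality to Eq. (9) gives $\mathrm{Var}\,G\ge\langle G\rangle^2/(NI_L)$. At finite $L$ we can pass to $\kappa=0$, where

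$$N\,\frac{\mathrm{Var}\,G}{\langle G\rangle^2}\ge\frac{2(1-p_{\max})}{\Delta z}.\tag{27}$$

This is the divergence found numerically in packings [6].

For uniform $p_b=p$ and large $N$, Eq. (6) gives $\Delta z=p(z_0-6)$. By Eq. (7), the moduli are those of the parent multiplied by $\Delta z/(z_0-6)$. This is the effective medium formula of Feng, Thorpe and Garboczi [15], which is exact in the determinantal ensemble.

### B. A network with the elasticity of a jammed packing

To keep $B$ finite, we take as parent the diamond lattice with first- and second-neighbor bonds. Liarte et al. [16] treated a model of jamming on this lattice by effective medium theory. We assign $p_b=1/2$ to first neighbors and $p_b=p\ll1$ to second neighbors, and evaluate the static quantities at $\kappa=0$.

The second-neighbor bonds form two rigid fcc lattices, and are not stretched by a relative shift of the two. Such a shift relaxes the first-neighbor bonds completely under any traceless strain, but not under compression. Equation (7) therefore gives

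$$\mathbb C=\tfrac12\mathbb C_{\rm bulk}+p\,\mathbb C_{\rm fcc},$$

where $\mathbb C_{\rm bulk}$ is a pure bulk modulus and $\mathbb C_{\rm fcc}$ is positive definite. Thus $B\asymp1$ and $G\asymp v_t^2\asymp p$, where $\asymp$ means bounded above and below by constant multiples.

It remains to check that $\Delta z\asymp p$. There are $6N$ second-neighbor bonds and $\mathrm{Tr}\,K=3N-3$. These bonds therefore contribute between $6p$ and $12p$ to Eq. (6).

For the first neighbors, take a unit vector $(h_1,h_2)$ in the range of $1-K$ at wave vector $q$, split according to bond type. It satisfies $\nabla^T\bar k^{1/2}h=0$, so $|\nabla_1^Th_1|^2\le Cp$. Four tetrahedral tensions $\tau_i$ exert on a node a force of squared magnitude $\frac43\sum_i|\tau_i-\bar\tau|^2$, where $\bar\tau$ is their mean. On the two sublattices the same four tensions appear with relative phases $e^{iq\cdot d_i}$. It follows that $|\nabla_1^Th_1|^2\ge c\,q^2|h_1|^2$ throughout the Brillouin zone.

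Hence $|h_1|^2\le Cp/q^2$. Since $q^{-2}$ is integrable in three dimensions, the first neighbors contribute $O(p)$ to Eq. (6). This ensemble thus obeys

$$B\asymp1,\qquad G\asymp\Delta z,\qquad\alpha\gtrsim\omega^4\,\Delta z^{-3}.\tag{28}$$

## V. Independent dilution and the failure of mean field theory

In the independent ensemble, Eq. (11) and bounded convergence show that $\mathbb C$ is Lipschitz in $p$, with derivative $\mathbb S$. Differentiating $v_t^{-3}$ gives $s=\partial_p\ln v_t^2$ for almost every $p$. Equation (16) then reads

$$\mathcal A\ge\frac{\pi p(1-p)}{6z_0}\big(\partial_p\ln v_t^2\big)^2.\tag{29}$$

Integrating its square root, we obtain for every $\kappa$

$$\int_{p_1}^{p_2}\sqrt{\frac{\mathcal A}{p(1-p)}}\,dp\ \ge\ \sqrt{\frac{\pi}{6z_0}}\;\ln\frac{v_t^2(p_2)}{v_t^2(p_1)}.\tag{30}$$

For $p_1=0$ and $p_2=1$, the logarithm is exactly $\ln(1/\kappa)$, which diverges as $\kappa\to0$. Consequently, *no bound $\mathcal A\le C|p-p_c|^{-a}$ with $a<2$ can hold uniformly in $p$ and $\kappa$, for any $p_c\in(0,1)$.* This conclusion needs no assumption about the rigidity transition.

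If the $\kappa\to0$ limit of $v_t$ vanishes continuously at a threshold $p_c$, the same argument applies on any interval just above $p_c$. Suppose further that this limit behaves as $v_t^2\propto(p-p_c)^\gamma$. Then, for small $\Delta$ and sufficiently small $\kappa$, each interval $[p_c+\Delta,\,p_c+2\Delta]$ contains values of $p$ at which

$$\alpha\gtrsim\omega^4\Delta^{-2-2\gamma}.$$

For the mean field value $\gamma=1$, this is $\omega^4\Delta z^{-4}$ rather than $\omega^4\Delta z^{-3}$.

We now compare with the effective medium calculation, for a parent such as the fcc lattice whose bonds are all equivalent. For our two stiffnesses, the self-consistency condition of Ref. [3] is

$$(1-h)k_M^2-[\bar k-h(1+\kappa)]k_M-h\kappa=0.$$

At low frequency $h\to6/z_0$ and $\mathrm{Im}\,h=\pi\omega g_3/z_0$, where $g_3\le3g/2$ is the Debye density of all three branches. Differentiating with respect to $h$ and using $\Gamma=\omega|\mathrm{Im}\,k_M|/k_M$ gives

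$$\mathcal A_{MF}=\frac{\pi g_3}{z_0g}\,\frac{(1-k_M)(k_M-\kappa)}{k_M\sqrt{[\bar k-h(1+\kappa)]^2+4h(1-h)\kappa}}\le\frac{C}{|p-6/z_0|},\tag{31}$$

with $C$ independent of $\kappa$.

The integral in Eq. (30) stays bounded when $\mathcal A$ is replaced by $\mathcal A_{MF}$. The supremum over $p$ of $\mathcal A/\mathcal A_{MF}$ therefore grows at least as fast as $\ln^2(1/\kappa)$. Mean field theory has long been regarded as unreliable for rigidity percolation [4]. Equation (30) proves that it fails for the attenuation, and shows that it errs on the low side.

Above threshold and at $\kappa=0$, Eq. (31) reduces to $\mathcal A_{MF}=\pi(g_3/g)(1-k_M)/\Delta z$. For uniform $p$, our determinantal bound is exactly one sixth of the part of this expression due to scattering into shear waves.

The contrast between the two ensembles can be traced to the variance of the total number of strong bonds. Per node, it is of order one under independent dilution and of order $\Delta z$ in the determinantal ensemble. This supports the view [4] that the effective medium exponent is appropriate only when coordination fluctuations are suppressed.

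## VI. Conclusions

We have bounded the Rayleigh attenuation of shear waves from below in terms of static quantities, at arbitrary stiffness contrast. In an ensemble with $B\asymp1$ and $G\asymp\Delta z$, the bound proves $\alpha\gtrsim\omega^4\Delta z^{-3}$, with an explicit amplitude. For independently diluted networks it excludes every exponent $a<2$, including the mean field value.

In the mosaic language of Ref. [2], where $\alpha\sim(\omega/v_t)^4D^3$, the domain size must satisfy $D\gtrsim\Delta z^{-1/3}$ in the first case. In the second it cannot diverge with an exponent smaller than $2/3$.

We have not proved matching upper bounds, so the larger value $a=3$ proposed in Ref. [2] is not excluded. Our limits also take $\omega\to0$ before $\kappa\to0$, and say nothing about the crossover to strong scattering. Extending the argument to real packings would require identifying variables that play the role of the conditionally independent bonds.
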